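\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2.5cm,vmargin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\bb}{\mathbf b}
\newcommand{\Ob}{\overline\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global Smooth Solutions of the Triangular SKT System]
{The Triangular SKT System: Pointwise Estimates and a Short Proof of Global Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hoang, Nguyen and Phan that the triangular Shigesada--Kawasaki--Teramoto system with self-diffusion has a global smooth solution in every dimension. If $M$ denotes one plus the maximum of the cross-diffusing species, and $G$ the maximum of the gradient of the other species, then scaling gives $G\le CM^{1/2}$ and the maximum principle gives $M\le C(1+G^{2/3})$. Apart from local existence, only the classical H\"older and Schauder estimates for a linear scalar equation are used. The bounds obtained are uniform in time.
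\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}\label{intro}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded open set with smooth boundary and outward unit normal $\nu$. Shigesada, Kawasaki and Teramoto \cite{SKT} described the densities $u,v$ of two competing species that avoid crowded places by what is now called the SKT system:
\begin{equation}\label{SKT}
\left\{
\begin{aligned}
u_t&=\Delta[(d_1+a_{11}u+a_{12}v)u]+u(a_1-b_1u-c_1v)&&\text{in }\Omega\times(0,\infty),\\
v_t&=\Delta[(d_2+a_{21}u+a_{22}v)v]+v(a_2-b_2u-c_2v)&&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u&=\partial_\nu v=0&&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)&=u_0\ge0,\quad v(\cdot,0)=v_0\ge0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The constants $a_i,b_i,c_i,d_i$ are positive. The self-diffusion rates $a_{11},a_{22}$ and the cross-diffusion rates $a_{12},a_{21}$ are non-negative. Amann's theory solves \eqref{SKT} for short times and reduces global existence to an a priori estimate.

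\begin{theorem}[\cite{A2,A3,A93}]\label{local}
Let $p_0>n$ and let $u_0,v_0\in W^{1,p_0}(\Omega)$ be non-negative. On a maximal time interval $[0,T)$, with $0<T\le\infty$, problem \eqref{SKT} has exactly one non-negative solution
\[
u,v\in C([0,T),W^{1,p_0}(\Omega))\cap C^\infty(\Ob\times(0,T)).
\]
If $T<\infty$, then $\|u(\cdot,t)\|_{W^{1,p_0}(\Omega)}+\|v(\cdot,t)\|_{W^{1,p_0}(\Omega)}$ is unbounded as $t\to T$.
\end{theorem}

Our subject is the triangular case with self-diffusion: $a_{21}=0$ and $a_{11}>0$. Here global existence is due to Lou--Ni--Wu \cite{LNW} for $n=2$, to Le--Nguyen--Nguyen \cite{LNN} and Choi--Lui--Yamada \cite{CLY} for $n\le5$, and to Phan \cite{P08} for $n\le9$. The papers \cite{LN,P07} allow any $n$ but restrict the coefficients. Hoang, Nguyen and Phan \cite[Theorem 1.2]{HNP} removed both restrictions, and theirs is the only proof we know in that generality. Later, Tao and Winkler \cite{TW} showed that the solution is bounded uniformly in time if $n\le9$ and $\Omega$ is convex; they also allow the reaction terms to vanish. See \cite{GMT} for power-law versions of the system, and \cite{Be,BDD} for recent progress without self-diffusion.

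We give a new proof of the theorem of Hoang, Nguyen and Phan. It also yields the bound \eqref{uniform} below, which is not part of their statement.

\begin{theorem}\label{main}
Assume $a_{21}=0$ and $a_{11}>0$. Let $p_0>n$ and let $u_0,v_0\in W^{1,p_0}(\Omega)$ be non-negative. Then \eqref{SKT} has a unique non-negative global solution
\[
u,v\in C([0,\infty),W^{1,p_0}(\Omega))\cap C^\infty(\Ob\times(0,\infty)).
\]
Moreover,
\begin{equation}\label{uniform}
\sup_{t\ge0}\big[\|u(\cdot,t)\|_{W^{1,p_0}(\Omega)}+\|v(\cdot,t)\|_{W^{1,p_0}(\Omega)}\big]<\infty.
\end{equation}
\end{theorem}

The difficulty is to bound $u$. The function $v$ is bounded by the maximum principle, but the equation for $u$ contains $\nabla v$. Linear estimates for $\nabla v$ need a modulus of continuity for the coefficient $d_2+2a_{22}v$, and the usual way to get one is to know that $u\in L^p$ with $p>(n+2)/2$. In \cite{HNP} this circle is broken by a Calder\'on--Zygmund theory for the nonlinear equation of $v$, built from compactness, maximal functions and covering arguments in the manner of Caffarelli and Peral \cite{CP}. A bootstrap in $L^p$ and a De Giorgi iteration then bound $u$.

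We work instead with $M=1+\max u$ and $G=\max|\nabla v|$ on a compact time interval, where both are finite, and prove two inequalities:
\begin{equation}\label{two}
G\le CM^{1/2}\qquad\text{and}\qquad M\le C(1+G^{2/3}).
\end{equation}
Together they bound $M$. The first holds because the source term in the equation of $v$ has size $M$, and so is of order one at the length scale $r=M^{-1/2}$. At that scale the linear theory applies with constants that do not depend on $M$. We state this in terms of scaled norms.

\begin{definition}
Fix $t_0\in\R$. For $0<r\le1$ and $0<\alpha<1$, put $S_r=\Ob\times[t_0-r^2,t_0]$ and
\[
|z|_{\alpha,r}=\sup_{S_r}|z|+r^\alpha\sup_{\substack{(x,t),(y,s)\in S_r\\ (x,t)\ne(y,s)}}
\frac{|z(x,t)-z(y,s)|}{(|x-y|+|t-s|^{1/2})^\alpha}.
\]
\end{definition}

\begin{theorem}\label{grad}
Let $B:[0,m]\to(0,\infty)$ be smooth and let $0<r\le1$. Suppose that $v$ and $g$ are smooth on $S_r$, that $0\le v\le m$ and $|g|\le r^{-2}$ there, and that
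\[
v_t=\nabla\cdot[B(v)\nabla v]+g\quad\text{in }S_r,\qquad \partial_\nu v=0\quad\text{on }\partial\Omega.
\]
Then
\[
|v|_{\alpha,r/4}+r\,|\nabla v|_{\alpha,r/4}\le C,
\]
where $\alpha\in(0,1)$ and $C$ depend only on $\Omega$, $m$ and $B$.
\end{theorem}

Section~\ref{scalar} derives Theorem~\ref{grad} in a few lines from the De Giorgi--Nash and Schauder estimates. These two linear estimates and Theorem~\ref{local} are the only results we import, and versions of all three are used in \cite{HNP} as well. We neither use nor reprove the $W^{1,p}$-estimate \cite[Theorem 1.5]{HNP}, which also covers rough coefficients and domains. For the heat equation, the bound on the gradient of a bounded solution by the square root of the source is classical. The idea of feeding such a bound back into a sublinear inequality for the maximum appears in the work of Kanel' \cite{Ka} and Fellner--Morgan--Tang \cite{FMT} on semilinear systems.

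The second inequality in \eqref{two}, and then Theorem~\ref{main}, are proved in Section~\ref{system}. To explain the argument, note that the system has the diffusion matrix
\[
\begin{bmatrix} d_1+2a_{11}u+a_{12}v & a_{12}u\\ 0& d_2+2a_{22}v\end{bmatrix}.
\]
Since $a_{11}>0$, its eigenvalues are distinct for large $u$. We compare $u$ with $h(v)$, where the normal to the curve $u=h(v)$ is a left eigenvector for the larger eigenvalue. Such curves come from the theory of invariant regions of Chueh--Conley--Smoller \cite{CCS}. Invariant regions and related changes of unknown have been applied to the SKT system, under conditions on the coefficients, by K\"ufner \cite{Ku}, Le--Nguyen \cite{LN} and Phan \cite{P07}. The theory of \cite{CCS} requires the region $u\le h(v)$ to be convex, and in general it is not. Our observation is that the lack of convexity costs only a term of size $|\nabla v|^2/u$, which the logistic term $-b_1u^2$ absorbs once $u^3$ exceeds a multiple of $G^2$.

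\section{Gradient Bounds for Self-Diffusion Equations}\label{scalar}

The following lemma is the scale-invariant form of the De Giorgi--Nash and Schauder estimates for the Neumann problem. It is standard. Since the independence of $r$ matters to us, Appendix~\ref{app} reduces it to the textbook interior estimates.

\begin{lemma}\label{linear}
Let $0<r\le1$ and $\Lambda\ge1$. Let the functions $z,a,q$ and the vector field $F$ be smooth on $S_r$ and satisfy
\[
z_t=\nabla\cdot[a\nabla z+F]+q\quad\text{in }S_r,\qquad \partial_\nu z=F\cdot\nu=0\quad\text{on }\partial\Omega.
\]
Assume that $\Lambda^{-1}\le a\le\Lambda$ and $|z|+r|F|+r^2|q|\le\Lambda$ on $S_r$.
\begin{itemize}
\item[(i)] There are $\alpha\in(0,1)$ and $C$, depending only on $\Omega$ and $\Lambda$, such that $|z|_{\alpha,r/2}\le C$.
\item[(ii)] If also $|a|_{\alpha,r}+r|F|_{\alpha,r}\le\Lambda$ for some $\alpha\in(0,1)$, then $r|\nabla z|_{\alpha,r/2}\le C(\Omega,\Lambda,\alpha)$.
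\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{grad}}]
Take $z=v$, $a=B(v)$, $F=0$ and $q=g$ in Lemma~\ref{linear}. Because $r^2|g|\le1$, the hypotheses hold with $\Lambda$ depending only on $m$ and $B$. Part (i) gives $|v|_{\alpha,r/2}\le C$, and hence $|B(v)|_{\alpha,r/2}\le C$. Part (ii), with $r/2$ in place of $r$, then gives $r|\nabla v|_{\alpha,r/4}\le C$.
\end{proof}

\section{Global Bounded Solutions for the SKT System}\label{system}

Assume the hypotheses of Theorem~\ref{main}, and let $(u,v)$ be the solution on $[0,T)$ given by Theorem~\ref{local}. It is continuous on $\Ob\times[0,T)$ because $p_0>n$. Set
\begin{gather*}
P(u,v)=(d_1+a_{11}u+a_{12}v)u,\qquad A(u,v)=\partial_uP=d_1+2a_{11}u+a_{12}v,\\
B(v)=d_2+2a_{22}v,\qquad f=u(a_1-b_1u-c_1v),\qquad g=v(a_2-b_2u-c_2v).
\end{gather*}
The equations then read
\begin{equation}\label{eqs}
u_t=\Delta P(u,v)+f,\qquad v_t=\nabla\cdot[B(v)\nabla v]+g.
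\end{equation}
Fix $\bar t\in(0,T)$ with $\bar t\le1$. For $\tau\in(\bar t,T)$, define the finite numbers
\[
M=1+\max_{\Ob\times[0,\tau]}u,\qquad G=\max_{\Ob\times[\bar t,\tau]}|\nabla v|.
\]
Constants in this section may depend on $\Omega$, the coefficients, $\bar t$, and the maxima of $u$ and $v$ on $\Ob\times[0,\bar t]$. They do not depend on $\tau$.

We shall use the following fact from calculus:
\begin{equation}\label{calc}
\text{if $z\in C^2(\Ob)$ and $\partial_\nu z=0$ on $\partial\Omega$, then $\Delta z\le0$ at each maximum point $x_*\in\Ob$ of $z$.}
\end{equation}
This is clear for $x_*\in\Omega$. If $x_*\in\partial\Omega$, both the tangential and the normal derivatives of $z$ vanish at $x_*$. Taylor's formula gives $\xi^TD^2z(x_*)\xi\le0$ whenever $\xi\cdot\nu(x_*)<0$, and then for all $\xi$ by evenness and continuity.

We begin with the well-known bound for $v$.

\begin{lemma}\label{vbound}
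Let $m=1+\max\{a_2/c_2,\max_{\Ob}v_0\}$. Then $0\le v<m$ on $\Ob\times[0,T)$.
\end{lemma}

\begin{proof}
Otherwise there is a first time $t_*>0$ at which $v(x_*,t_*)=m$ for some $x_*\in\Ob$. At this point $v_t\ge0$ and $g<0$, while $\Delta[(d_2+a_{22}v)v]\le0$ by \eqref{calc}. This contradicts the equation for $v$.
\end{proof}

The next two lemmas are the inequalities \eqref{two}.

\begin{lemma}\label{GM}
$G\le CM^{1/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{vbound}, there is a constant $C_0>1/\bar t$ such that $|g|\le C_0M$ on $\Ob\times[0,\tau]$. Let $r=(C_0M)^{-1/2}$, so that $r^2<\bar t\le1$. For each $t_0\in[\bar t,\tau]$ we have $S_r\subset\Ob\times(0,\tau]$ and $|g|\le r^{-2}$ on $S_r$. Theorem~\ref{grad} gives $|\nabla v(\cdot,t_0)|\le C/r$ on $\Ob$.
\end{proof}

\begin{lemma}\label{MG}
$M\le C(1+G^{2/3})$.
\end{lemma}

\begin{proof}
Let $\kappa=a_{12}/a_{11}$, and fix a constant $k_0$ so large that
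\begin{equation}\label{k0}
k_0>\max_{\Ob\times[0,\bar t]}u,\qquad a_{11}k_0\ge B(m),\qquad
a_1y+\kappa a_2m\le\frac{b_1}{2}y^2\quad\text{for all }y\ge k_0.
\end{equation}
Put
\[
k=k_0+\big(4\kappa^2B(m)G^2/b_1\big)^{1/3}.
\]
It suffices to show that $u\le k+\kappa m$ on $\Ob\times[0,\tau]$.

\smallskip
\textit{Step 1: the curve.} Let $h=h(s)$ solve
\begin{equation}\label{ode}
[A(h,s)-B(s)]\,h'=-a_{12}h,\qquad h(m)=k.
\end{equation}
For $h\ge k_0$ and $0\le s\le m$, the bracket exceeds $a_{11}h$ by \eqref{k0}, so that $-\kappa\le h'\le0$. Solving backward from $s=m$, we therefore obtain a smooth solution on all of $[0,m]$, with $h\ge k$. Differentiating \eqref{ode} gives
\begin{equation}\label{second}
[A(h,s)-B(s)]\,h''=2|h'|\,\big(a_{12}-a_{22}-a_{11}|h'|\big)\le2\kappa a_{12}.
\end{equation}
Thus, on $[0,m]$,
\begin{equation}\label{hbounds}
k\le h\le k+\kappa m,\qquad -\kappa\le h'\le0,\qquad h''\le\frac{2\kappa^2}{h}.
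\end{equation}

\textit{Step 2: the equation for $u-h(v)$.} By \eqref{ode},
\[
\nabla[P(h(v),v)]=\big[A(h(v),v)h'(v)+a_{12}h(v)\big]\nabla v=h'(v)B(v)\nabla v.
\]
Taking the divergence and using the equation for $v$, we get
\[
\Delta[P(h(v),v)]=h'(v)(v_t-g)+h''(v)B(v)|\nabla v|^2.
\]
Let $Z=P(u,v)-P(h(v),v)$. The equation for $u$ in \eqref{eqs} now becomes
\begin{equation}\label{key}
\partial_t[u-h(v)]=\Delta Z+h''(v)B(v)|\nabla v|^2+f-h'(v)g.
\end{equation}
Note that $\partial_\nu Z=0$ on $\partial\Omega$. Also, $Z$ has the same sign as $u-h(v)$, because $\partial_uP=A>0$.

\smallskip
\textit{Step 3: the first contact.} By \eqref{k0} and \eqref{hbounds}, $u<h(v)$ on $\Ob\times[0,\bar t]$. Suppose that there is a first time $t_*\in(\bar t,\tau]$ at which $u=h(v)$ at some point $x_*\in\Ob$. Then $Z(\cdot,t_*)\le0=Z(x_*,t_*)$, so $\Delta Z(x_*,t_*)\le0$ by \eqref{calc}. The left side of \eqref{key} is non-negative at $(x_*,t_*)$. Since $f\le a_1u-b_1u^2$ and $g\le a_2m$, and since $u=h(v)\ge k\ge k_0$ at this point, \eqref{hbounds} and \eqref{k0} give
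\[
0\le\frac{2\kappa^2B(m)G^2}{u}+a_1u-b_1u^2+\kappa a_2m
\le\frac{2\kappa^2B(m)G^2}{u}-\frac{b_1}{2}u^2
\qquad\text{at }(x_*,t_*).
\]
This says that $u(x_*,t_*)\le k-k_0$, which contradicts $u(x_*,t_*)\ge k$. Hence $u<h(v)\le k+\kappa m$ on $\Ob\times[0,\tau]$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Lemmas~\ref{GM} and~\ref{MG} give $M\le C(1+M^{1/3})$, so $M\le C$. As $\tau$ is arbitrary, $u$, $v$, $f$ and $g$ are bounded on $\Ob\times[0,T)$.

It remains to bound the gradients. Fix $r>0$ with $r^2<\bar t$ and $r^2\sup|g|\le1$, and let $t_0\in[\bar t,T)$. The constants below depend on $r$ but not on $t_0$. Theorem~\ref{grad} gives
\[
|v|_{\alpha,r/4}+|\nabla v|_{\alpha,r/4}\le C.
\]
The first equation in \eqref{eqs} has the form required in Lemma~\ref{linear}, with
\[
z=u,\qquad a=A(u,v)\ge d_1,\qquad F=a_{12}u\nabla v,\qquad q=f,
\]
and these four quantities are bounded on $S_{r/4}$. By part (i) of that lemma, $|u|_{\beta,r/8}\le C$ for some $\beta\in(0,\alpha]$. Hence $|a|_{\beta,r/8}+|F|_{\beta,r/8}\le C$, and part (ii) gives $|\nabla u|_{\beta,r/16}\le C$. In particular,
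\[
\sup_{\bar t\le t_0<T}\big[\|u(\cdot,t_0)\|_{W^{1,\infty}(\Omega)}+\|v(\cdot,t_0)\|_{W^{1,\infty}(\Omega)}\big]<\infty.
\]
Theorem~\ref{local} now shows that $T=\infty$, and it provides the stated regularity and uniqueness. The last bound and the continuity of $u,v:[0,\bar t]\to W^{1,p_0}(\Omega)$ give \eqref{uniform}.
\end{proof}

\begin{remark}
As $k\to\infty$ in \eqref{ode}, $h'\to-\kappa/2$ uniformly on $[0,m]$, so the middle expression in \eqref{second} tends to $\kappa(a_{12}-2a_{22})/2$. If $a_{12}<2a_{22}$, then $h''\le0$ for large $k$, and Step~3 is the classical invariant region argument, which needs no information on $\nabla v$. If $a_{12}>2a_{22}$, then $h''>0$ for large $k$, and it is Lemma~\ref{GM} that allows us to conclude.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{linear}}\label{app}

Let $K_\rho=\{y\in\R^n:|y|<\rho\}\times(-\rho^2,0]$. We quote the following interior estimates. Part (i) is contained in \cite[Chapter III, Theorem 10.1]{LSU}, and part (ii) in \cite[Theorem 4.8]{Li}.

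\begin{theorem}\label{interior}
Let $w$ and $\nabla w$ be Lipschitz on $K_1$, and let $w$ be a weak solution there of
\begin{equation}\label{flat}
w_t=\nabla\cdot[\A\nabla w+\Phi]+\bb\cdot\nabla w+\varphi.
\end{equation}
Assume that $\A,\Phi,\bb,\varphi$ are measurable, that $\A$ is symmetric with eigenvalues in $[L^{-1},L]$, and that $|w|,|\Phi|,|\bb|,|\varphi|\le L$.
\begin{itemize}
\item[(i)] For some $\alpha=\alpha(n,L)\in(0,1)$, we have $\|w\|_{C^{\alpha,\alpha/2}(K_{1/2})}\le C(n,L)$.
\item[(ii)] If $\alpha\in(0,1)$ and the $C^{\alpha,\alpha/2}(K_1)$ norms of $\A$ and $\Phi$ are at most $L$, then
\[
\|\nabla w\|_{C^{\alpha,\alpha/2}(K_{1/2})}\le C(n,L,\alpha).
\]
\end{itemize}
\end{theorem}

\textit{Reflection.} Near a boundary point, use normal coordinates
\[
x=\Psi(y)=X(y')-y_n\,\nu(X(y')),\qquad y_n\ge0,
\]
where $X$ is a smooth local parametrization of $\partial\Omega$. Let $J=|\det D\Psi|$. Then $w=z\circ\Psi$ solves \eqref{flat} with
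\begin{gather*}
\A=(a\circ\Psi)\,(D\Psi^TD\Psi)^{-1},\qquad \Phi=(D\Psi)^{-1}(F\circ\Psi),\\
\bb=\A\nabla\log J,\qquad \varphi=q\circ\Psi+\Phi\cdot\nabla\log J.
\end{gather*}
The vector $\partial_n\Psi=-\nu$ is orthogonal to $\partial_i\Psi$ for $i<n$. Hence $\A_{in}=0$ for $i<n$, and the boundary conditions become $\partial_nw=\Phi_n=0$ on $\{y_n=0\}$. Extend $\Phi_n$ and $\bb_n$ as odd functions of $y_n$. Extend $w$, $\A$, $\varphi$ and the other components of $\Phi$ and $\bb$ as even functions. After this extension $w$, $\nabla w$, $\A$ and $\Phi$ are Lipschitz, and \eqref{flat} holds across $\{y_n=0\}$. The H\"older seminorms of $\A$ and $\Phi$ at most double. Away from the boundary we simply take $\Psi$ to be the identity.

By compactness, there are finitely many such charts and a number $\sigma=\sigma(\Omega)\in(0,1/2]$ with the following property: each point of $\Ob$ equals $\Psi(y_0)$ for a chart whose domain, doubled in the boundary case, contains the ball $|y-y_0|\le\sigma$.

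\smallskip
\textit{Scaling.} Let $(\Psi(y_0),t_1)\in S_{r/2}$, with $y_0$ as above, and put $\rho=\sigma r$. The function $w(y_0+\rho y,t_1+\rho^2t)$ solves an equation of the form \eqref{flat} on $K_1$. In that equation $\Phi$ and $\bb$ are multiplied by $\rho$, and $\varphi$ by $\rho^2$; each H\"older seminorm gains a further factor $\rho^\alpha$. Since $\rho\le r\le1$, the hypotheses of either part of Lemma~\ref{linear} imply those of the same part of Theorem~\ref{interior}, with $L=L(\Omega,\Lambda)$.

Now return to the original variables. In case (ii) we get $r|\nabla z|\le C$ on $S_{r/2}$. In both cases we get the required bound on the H\"older quotient for any two points of $S_{r/2}$ at parabolic distance at most $c(\Omega)r$, by placing the top of the cylinder at the later point. For points farther apart, the bound follows from $|z|\le\Lambda$ in case (i) and from $r|\nabla z|\le C$ in case (ii). \qed

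\end{document}
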